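\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$:\\ leading constants and write-once memories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
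The poset Ramsey number $R(P,Q_n)$ is the smallest $N$ for which every blue/red coloring of the subsets of an $N$-element set yields a blue induced copy of the poset $P$ or a red induced copy of the $n$-dimensional Boolean lattice $Q_n$. For several fixed posets $P$ the difference $R(P,Q_n)-n$ is known to have order $n/\log n$, but the leading constant has not been determined for any of them.

We determine this constant for every non-trivial complete multipartite poset whose Hasse diagram is a tree. It equals $1$ for the V-shaped and $\Lambda$-shaped posets, and $\log_2 3$ for the X-shaped poset. For an arbitrary non-trivial complete multipartite poset with $\ell$ layers of size at least two, we show that $R(P,Q_n)=n+(\log_2\ell+O(1))\,n/\log_2 n$, where the previous bounds on the coefficient were $1/15$ and twice the number of layers. The lower bounds come from building the blockers of Axenovich and Winter out of codes for write-once memories.
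\end{abstract}

\section{Introduction}

All posets in this paper are finite, and their elements are called \textit{vertices}. The \textit{Boolean lattice} $\QQ(\cZ)$ is the family of all subsets of a set $\cZ$, ordered by inclusion. It is denoted by $Q_n$ when only the size $n=|\cZ|$ matters. A \textit{copy} of a poset $P$ is an induced subposet isomorphic to $P$, and a poset without such a copy is \textit{$P$-free}. We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$.

The \textit{complete multipartite poset} $K_{t_1,\dots,t_h}$ consists of $h$ antichains of sizes $t_1,\dots,t_h$, called \textit{layers}, where each vertex lies below all vertices of the later layers. We call a layer \textit{wide} if it has at least two vertices. Small examples are $\cV=K_{1,2}$, $\Lambda=K_{2,1}$, $Q_2=K_{1,2,1}$, and the X-shaped poset $K_{2,1,2}$. A poset is \textit{non-trivial} if it has a copy of $\cV$ or of $\Lambda$. We also refer to the N-shaped poset $\cN$, whose four vertices satisfy $A<C$, $B<C$, $B<D$ and no other strict relation.

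Axenovich and Walzer \cite{AW} defined the \textit{poset Ramsey number} $R(P,Q)$ as the least $N$ such that, however the vertices of $Q_N$ are colored blue and red, some copy of $P$ is entirely blue or some copy of $Q$ is entirely red. In the diagonal case, Gajdzica, Hodor and Micek \cite{GHM} recently proved $R(Q_n,Q_n)\ge n^{3/2-o(1)}$, while Axenovich and Winter \cite{Diag} gave the upper bound $n^2-(1-o(1))n\log n$.

Our subject is the off-diagonal case, in which $P$ is fixed and $Q=Q_n$ is large; see Winter \cite{Thesis} for an overview. If $P$ is trivial, then $R(P,Q_n)=n+O(1)$ \cite{QnV}. For non-trivial $P$ the natural scale of the second term is $n/\log n$, so we set
\[
\lc(P)=\liminf_{n\to\infty}\frac{R(P,Q_n)-n}{n/\log n},\qquad
\uc(P)=\limsup_{n\to\infty}\frac{R(P,Q_n)-n}{n/\log n},
\]
and write $c(P)$ when these agree. Following earlier bounds on $R(Q_2,Q_n)$ by Axenovich and Walzer \cite{AW} and by Lu and Thompson \cite{LT}, the following estimates were obtained.

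\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Gr\'osz--Methuku--Tompkins \cite{GMT})} $\uc(Q_2)\le 2$.
\item \textup{(Axenovich--Winter \cite{QnV})} $\uc(\Lambda)\le 1$, and $\lc(P)\ge 1/15$ for every non-trivial poset $P$.
\item \textup{(Winter \cite{QnK})} $\uc(K_{1,t})\le 1$ and $\uc(K_{t_1,\dots,t_h})\le 2h$.
\item \textup{(Axenovich--Winter \cite{QnN})} $\uc(\cN)\le 1$.
\end{enumerate}
\end{theorem}

These results fix the order of the second term and leave its coefficient open. To our knowledge, $c(P)$ has not been determined for any non-trivial poset, and no lower bound better than $1/15$ has appeared for any $P$. In particular, it was not known whether the coefficient depends on $P$ at all.

Our first theorem gives the coefficient for all non-trivial complete multipartite posets whose Hasse diagram is a tree.

\begin{theorem}\label{thm:exact}
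Fix $s,t\ge2$, and let $1,\dots,1$ stand for a fixed positive number of layers of size one. Then
\begin{align*}
R(K_{t,1,\dots,1},Q_n)=R(K_{1,\dots,1,t},Q_n)&=n+\big(1+o(1)\big)\frac{n}{\log n},\\
R(K_{s,1,\dots,1,t},Q_n)&=n+\big(\log 3+o(1)\big)\frac{n}{\log n}.
\end{align*}
\end{theorem}

For all other non-trivial complete multipartite posets we locate the coefficient up to an absolute additive constant. It is logarithmic in the number of wide layers.

\begin{theorem}\label{thm:general}
If $K$ is a non-trivial complete multipartite poset with exactly $\ell$ wide layers, then
\[
\log\big(\lceil \ell/2\rceil+1\big)\le \lc(K)\le \uc(K)\le \log(2\ell+1).
\]
\end{theorem}

\begin{corollary}\label{cor:small}
We have $c(\cV)=c(\Lambda)=c(\cN)=1$ and $1\le\lc(Q_2)\le\uc(Q_2)\le\log 3$. Moreover, $\lc(Q_d)\ge\log(\lfloor d/2\rfloor+1)$ for every $d\ge2$.
\end{corollary}

Our main tool is the duality between copies of $Q_n$ and \textit{blockers}, which Axenovich and Winter \cite{QnN} developed to prove the upper bound in Theorem~\ref{thm:known}(iv). We use it in the opposite direction, to produce colorings. The blockers we construct imitate a write-once memory, in the sense of Rivest and Shamir \cite{RS}. The constants $1$ and $\log 3$ in Theorem~\ref{thm:exact} are the capacities of such a memory with one and with two writes.

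Section~\ref{sec:tools} collects the facts about blockers that we need. In Section~\ref{sec:blockers} we construct our blockers and derive the lower bound. Section~\ref{sec:proofs} contains the upper bound and the proofs of the results above.

\section{Main definitions and tools}\label{sec:tools}

If $P$ has a copy of $P'$, then $R(P',Q_n)\le R(P,Q_n)$. Taking complements shows that reversing the order of $P$ does not change $R(P,Q_n)$. We use both facts without comment.

Let $\cZ=\cX\cup\cY$ be a partition with $|\cX|=n$ and $|\cY|=k\ge1$. The \textit{$\cY$-part} of a set $Z\subseteq\cZ$ is $Z\cap\cY$. A copy of $Q_n$ in $\QQ(\cZ)$ is \textit{$\cX$-good} if it is the image of an order embedding $\psi\colon\QQ(\cX)\to\QQ(\cZ)$ that satisfies $\psi(X)\cap\cX=X$ for all $X\subseteq\cX$.

\begin{lemma}[Axenovich--Walzer \cite{AW}]\label{lem:good}
For each copy of $Q_n$ in $\QQ(\cZ)$ there is an $n$-element set $\cX\subseteq\cZ$ for which the copy is $\cX$-good.
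\end{lemma}

\begin{definition}[\cite{QnN}]
A family $\cF\subseteq\QQ(\cZ)$ is a \textit{$\cY$-blocker} if it meets every $\cX$-good copy of $Q_n$. A map $\phi\colon\cF\to\QQ(\cY)$ is a \textit{homomorphism} if $Z\subseteq Z'$ implies $\phi(Z)\subseteq\phi(Z')$. It is \textit{$\cY$-hitting} if $\phi(Z)=Z\cap\cY$ for at least one $Z\in\cF$.
\end{definition}

By Lemma~\ref{lem:good}, a coloring of $\QQ([n+k])$ has no red copy of $Q_n$ exactly when its blue vertices form a $\cY$-blocker for every $k$-element set $\cY\subseteq[n+k]$. Blockers are characterized as follows.

\begin{theorem}[Axenovich--Winter \cite{QnN}]\label{thm:duality}
A family $\cF\subseteq\QQ(\cZ)$ is a $\cY$-blocker if and only if all homomorphisms $\cF\to\QQ(\cY)$ are $\cY$-hitting.
\end{theorem}

This condition involves only the order on $\cF$ and the $\cY$-parts of its vertices. Hence a $\cY$-blocker remains one if we enlarge $\cX$ and add the same set of new elements to each of its vertices.

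The next lemma is implicit in \cite{GMT} and stated in \cite{QnV}. We include a short derivation from Theorem~\ref{thm:duality}.

\begin{lemma}\label{lem:chain}
Let $\cF$ be a $\cY$-blocker and let $(y_1,\dots,y_k)$ be an ordering of $\cY$. Then $\cF$ contains a chain $Z_0\subset\dots\subset Z_k$ with $Z_i\cap\cY=\{y_1,\dots,y_i\}$ for all $i$.
\end{lemma}

\begin{proof}
Suppose it does not. For $Z\in\cF$, let $h(Z)$ be the largest $h\ge0$ for which $\cF$ has a chain $Z_0\subset\dots\subset Z_{h-1}\subseteq Z$ with the prescribed $\cY$-parts. Then $h(Z)\le k$, and $\phi(Z)=\{y_1,\dots,y_{h(Z)}\}$ defines a homomorphism. By Theorem~\ref{thm:duality}, some $Z$ has $\phi(Z)=Z\cap\cY$. Appending $Z$ to its own chain contradicts the maximality of $h(Z)$.
\end{proof}

\section{$\cY$-blockers from write-once memories}\label{sec:blockers}

Let $H_1=\cV$. For $\ell\ge2$, let $H_\ell=K_{2,1,2,\dots,1,2}$ have $\ell$ layers of size two, separated by $\ell-1$ single vertices. The goal of this section is the following bound.

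\begin{theorem}\label{thm:lower}
For every $\ell\ge1$, we have $\lc(H_\ell)\ge\log(\ell+1)$.
\end{theorem}

\subsection{Write-once memories}

{\bf Outline of the main idea.} A write-once memory consists of bits that may be changed from $0$ to $1$ but never back, so its successive states form a chain in a Boolean lattice. Such a memory can be reused: $\ell$ successive messages, each readable until the next is written, can have a total length of almost $\log(\ell+1)$ bits per memory bit \cite{RS,WWZK,H}.

To find a vertex at which a given homomorphism hits, we let the homomorphism name the elements of $\cY$ one at a time, and we record each name in the memory. This takes about $k\log k$ bits in total. In the \textit{shrubs} of \cite{QnV}, every name goes into an unused part of the ground set. We instead pass over the same memory $\ell$ times. Overwriting creates incomparable vertices with a common upper bound, but we show that each wide layer of $H_\ell$ then requires a further pass.

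The first $\ell-1$ passes climb from the bottom of the blocker, and the last one descends from its top. These two directions correspond to the min-type and max-type steps in the decomposition of \cite{QnN}.

\medskip
For the rest of the section fix $\ell\ge1$ and $0<\eps<1/4$. For an integer $m\ge1$ and $j\in[\ell]$, let $\beta_j=\binom{(\ell+2-j)m}{m}$. The product $\beta_1\cdots\beta_\ell$ equals $((\ell+1)m)!/(m!)^{\ell+1}$, so by Stirling's formula we can fix $m$ with
\[
\sum_{j=1}^{\ell}\log\beta_j\ge(1-\eps)(\ell+1)m\log(\ell+1).
\]
Let $n$ be large and put $b_j=\lceil(1+\eps)\log n/\log\beta_j\rceil$. Let $M$ be the largest multiple of $b_1\cdots b_\ell$ with $(\ell+1)mM\le(1-2\eps)n$, and define
\[
k_j=M/b_j,\qquad k=k_1+\dots+k_\ell .
\]
Since $b_1\cdots b_\ell=O(\log^\ell n)$, we have $k=\Theta(n/\log n)$ and
\begin{equation}\label{eq:k}
k\ge\left(\frac{(1-2\eps)(1-\eps)}{1+\eps}-o(1)\right)\log(\ell+1)\,\frac{n}{\log n}.
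\end{equation}

Let $\cY$ be a $k$-element set. The \textit{memory} $\cW$ is a set disjoint from $\cY$ and partitioned into \textit{cells} $W_1,\dots,W_M$, each of size $(\ell+1)m$. For each $j\in[\ell]$, divide the cells into $k_j$ groups of $b_j$ consecutive cells. The union of such a group is a \textit{$j$-block}, and the $j$-blocks are ordered in the same way as their cells. A \textit{$\lambda$-state} of a block is a subset of it that has exactly $\lambda m$ elements in each of its cells.

The following is the usual random coding argument for write-once memories, compare \cite{RS,WWZK}.

\begin{lemma}\label{lem:code}
Let $n$ be large, $j\in[\ell]$, and let $B$ be a $j$-block. One can assign to each $j$-state of $B$ a label in $\cY$ so that for every $(j-1)$-state $S$ of $B$ and every $y\in\cY$, some $j$-state containing $S$ has label $y$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. Each $S$ lies in $\beta_j^{b_j}\ge n^{1+\eps}$ different $j$-states. As $k\le n$, a given pair $(S,y)$ fails with probability at most $(1-1/k)^{n^{1+\eps}}\le\exp(-n^{\eps})$. The number of pairs is at most $k2^{(\ell+1)mb_j}=n^{O(1)}$, so with positive probability none fails.
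\end{proof}

We fix such labels for all $j\in[\ell]$ and all $j$-blocks.

\subsection{Construction of the blocker}

\begin{construction}\label{con:F}
The ground set is the disjoint union of $\cW$, $\cY$ and $\cY\times[\ell-1]$. We call the elements of $\cY\times[\ell-1]$ \textit{stamps}; the stamp $(y,r)$ will record that $y$ was written in pass $r$. The family $\cF$ consists of two kinds of vertices.

\medskip
{\bf Lower vertices.} If $\ell=1$, there are none. If $\ell\ge2$, they are $\varnothing$ and all sets
\[
X\cup\bigcup_{r=1}^{j}\big(Y_r\cup(Y_r\times\{r\})\big)
\]
for which $j\in[\ell-1]$ and, for some $i\in[k_j]$, the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item The set $X\subseteq\cW$ meets each of the first $i$ $j$-blocks in a $j$-state, and each remaining $j$-block in a $(j-1)$-state.
\item These $i$ $j$-states have distinct labels, and $Y_j$ is the set of these labels.
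\item The sets $Y_1,\dots,Y_j\subseteq\cY$ are pairwise disjoint, and $|Y_r|=k_r$ for $r<j$.
\end{enumerate}
We say that such a vertex belongs to \textit{pass} $j$.

\medskip
{\bf Upper vertices.} Let $0\le i\le k_\ell$, and let $S_1,\dots,S_i$ be $\ell$-states of the first $i$ $\ell$-blocks, with distinct labels $y_1,\dots,y_i$. The upper vertex $U(S_1,\dots,S_i)$ is the union of $S_1,\dots,S_i$, all remaining $\ell$-blocks, all stamps, and $\cY\setminus\{y_1,\dots,y_i\}$. For $i=0$ it is the whole ground set.
\end{construction}

\begin{lemma}\label{lem:blocks}
The family $\cF$ is a $\cY$-blocker.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:duality}, it suffices to derive a contradiction from a homomorphism $\phi\colon\cF\to\QQ(\cY)$ with $\phi(Z)\ne Z\cap\cY$ for all $Z\in\cF$.

\medskip
{\bf Going up.} Suppose that $\ell\ge2$. We visit the $1$-blocks in order, then the $2$-blocks, and so on up to the $(\ell-1)$-blocks. Throughout we keep a lower vertex $Z$ with $Z\cap\cY\subseteq\phi(Z)$, starting from $Z=\varnothing$.

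When a $j$-block is visited, $Z$ meets it in a $(j-1)$-state. Since $\phi(Z)\ne Z\cap\cY$, there is $y\in\phi(Z)\setminus Z$. Use Lemma~\ref{lem:code} to enlarge the state of the block to a $j$-state with label $y$, and add $y$ and the stamp $(y,j)$. The result is a lower vertex $Z'\supset Z$, and
\[
Z'\cap\cY\subseteq\phi(Z)\subseteq\phi(Z').
\]

Let $L$ be the last vertex obtained, and put $Y_L=L\cap\cY$. If $\ell=1$, simply put $L=Y_L=\varnothing$. In both cases $L$ meets each $\ell$-block in an $(\ell-1)$-state, $|Y_L|=k-k_\ell$, and
\begin{equation}\label{eq:L}
Y_L\subseteq\phi(U)\quad\text{for every } U\in\cF \text{ with } U\supseteq L .
\end{equation}

{\bf Going down.} We find upper vertices $U_i=U(S_1,\dots,S_i)$, for $0\le i\le k_\ell$, such that
\[
L\subseteq U_i\quad\text{and}\quad\phi(U_i)\subseteq U_i\cap\cY .
\]
Both conditions hold for the whole ground set $U_0$. Given $U_i$ with $i<k_\ell$, choose $y\in(U_i\cap\cY)\setminus\phi(U_i)$. It differs from the labels of $S_1,\dots,S_i$, and $y\notin Y_L$ by \eqref{eq:L}. Lemma~\ref{lem:code} gives an $\ell$-state $S_{i+1}$ of the next $\ell$-block that has label $y$ and contains the part of $L$ in that block. Then $L\subseteq U_{i+1}\subset U_i$, and
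\[
\phi(U_{i+1})\subseteq\phi(U_i)\subseteq(U_i\cap\cY)\setminus\{y\}=U_{i+1}\cap\cY .
\]

The last vertex $U=U_{k_\ell}$ satisfies $Y_L\subseteq\phi(U)\subseteq U\cap\cY$. Both $Y_L$ and $U\cap\cY$ have $k-k_\ell$ elements, so $\phi(U)=U\cap\cY$, a contradiction.
\end{proof}

\subsection{The blocker is $H_\ell$-free}

Define the \textit{position} of a lower vertex $Z$ as $p(Z)=|Z\cap\cW|/m$. In the notation of Construction~\ref{con:F}, $p(Z)=(j-1)M+ib_j$. Thus $0\le p(Z)\le(\ell-1)M$, and a non-empty $Z$ belongs to pass $\lceil p(Z)/M\rceil$. By (L1), for each $a\in[M]$,
\begin{equation}\label{eq:load}
|Z\cap W_a|=m\cdot\big|\{x\in[p(Z)]:\ x\equiv a \pmod M\}\big| .
\end{equation}

\begin{lemma}\label{lem:diamond}
Let $A,B,B',C$ be lower vertices with $A\subseteq B\subseteq C$ and $A\subseteq B'\subseteq C$. If $p(C)-p(A)\le M$, then $B$ and $B'$ are comparable.
\end{lemma}

\begin{proof}
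We may assume that $p(B)\le p(B')$ and $B\ne\varnothing$, and we show that $B\subseteq B'$.

First consider a cell $W_a$. By \eqref{eq:load}, the following sizes are multiples of $m$ and satisfy
\[
|A\cap W_a|\le|B\cap W_a|\le|B'\cap W_a|\le|C\cap W_a|\le|A\cap W_a|+m .
\]
If the first inequality is an equality, then $B\cap W_a=A\cap W_a\subseteq B'$. Otherwise the second and third are equalities, and $B\cap W_a=C\cap W_a=B'\cap W_a$. Hence $B\cap\cW\subseteq B'$.

For a lower vertex $Z$, let $Y_r(Z)=\{y:(y,r)\in Z\}$. These sets determine $Z\setminus\cW$, so it remains to prove $Y_r(B)\subseteq Y_r(B')$ for all $r$. Let $B$ and $B'$ belong to passes $j$ and $j'$, where $j\le j'$. For $r>j$ the set $Y_r(B)$ is empty, so let $r\le j$.

If $r<j'$, then $|Y_r(B')|=k_r\ge|Y_r(C)|$. As $B'\subseteq C$, it follows that $Y_r(B')=Y_r(C)$, and this set contains $Y_r(B)$.

Otherwise $r=j=j'$. Since $p(B)\le p(B')$, every $j$-block that meets $B$ in a $j$-state also meets $B'$ in a $j$-state. The two states are equal because $B\cap\cW\subseteq B'$. Now (L2) gives $Y_j(B)\subseteq Y_j(B')$.
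\end{proof}

\begin{lemma}\label{lem:free}
The family $\cF$ is $H_\ell$-free.
\end{lemma}

\begin{proof}
An upper vertex has at least $\ell mM$ elements in $\cW$, and a lower vertex has at most $(\ell-1)mM$. So every vertex of $\cF$ above an upper vertex is itself an upper vertex.

Suppose that $U(S_1,\dots,S_i)\subseteq U(S'_1,\dots,S'_{i'})$. An $\ell$-state is a proper subset of its block, so $i'\le i$. All $\ell$-states of a block have the same size, so $S'_r=S_r$ for $r\le i'$. Consequently, the vertices of $\cF$ above any given upper vertex form a chain. For $\ell=1$ this says that $\cF$ is $\cV$-free.

Now let $\ell\ge2$, and suppose that $\cF$ has a copy of $H_\ell$ whose layers of size one are $C_1\subset\dots\subset C_{\ell-1}$. There are two incomparable vertices above $C_{\ell-1}$. Therefore $C_{\ell-1}$ is a lower vertex, and so is every vertex below it. Put $C_0=\varnothing$. For each $j\in[\ell-1]$, two incomparable lower vertices lie between $C_{j-1}$ and $C_j$, so Lemma~\ref{lem:diamond} gives $p(C_j)-p(C_{j-1})>M$. Summing over $j$ yields $p(C_{\ell-1})>(\ell-1)M$, which is impossible.
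\end{proof}

\subsection{Blocking all sets $\cY$ at once}

We need a blocker for every choice of $\cY$. As in \cite{QnV}, we use randomness to make these blockers mutually incomparable. A short random tag suffices for this, and it leaves almost the whole ground set available as memory.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=n+k$ and fix $\cT\subseteq[N]$ with $|\cT|=\lfloor\eps n\rfloor$. For each $k$-element set $\cY\subseteq[N]$, choose a uniformly random \textit{tag} $T_\cY\subseteq\cT\setminus\cY$, independently of the others.

For $\cY\ne\cY'$, each element of $\cT\setminus(\cY\cup\cY')$ lies in $T_\cY\setminus T_{\cY'}$ with probability $1/4$, independently. Hence $T_\cY\subseteq T_{\cY'}\cup\cY'$ holds with probability at most $(3/4)^{|\cT|-2k}$. Since $k=o(n)$, the number of pairs $(\cY,\cY')$ is at most $\binom Nk^2=2^{o(n)}$. For large $n$ we can therefore fix the tags so that
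\begin{equation}\label{eq:tags}
T_\cY\not\subseteq T_{\cY'}\cup\cY'\qquad\text{whenever }\cY\ne\cY' .
\end{equation}

For a given $\cY$, at least $(1-\eps)n$ elements of $[N]$ lie outside $\cT\cup\cY$. The memory and the stamps of Construction~\ref{con:F} need at most $(1-2\eps)n+(\ell-1)k\le(1-\eps)n$ elements, so we may place them there. Add $T_\cY$ to every vertex of the resulting family, and call the outcome $\cF_\cY$. By Lemmas~\ref{lem:blocks} and~\ref{lem:free} and the remark after Theorem~\ref{thm:duality}, $\cF_\cY$ is an $H_\ell$-free $\cY$-blocker in $\QQ([N])$.

Color the vertices of all families $\cF_\cY$ blue and the rest of $\QQ([N])$ red. By Lemma~\ref{lem:good}, no copy of $Q_n$ is red. If $Z\in\cF_\cY$ and $Z'\in\cF_{\cY'}$ with $\cY\ne\cY'$, then $T_\cY\subseteq Z$ and $Z'\cap\cT\subseteq T_{\cY'}\cup\cY'$, so $Z\not\subseteq Z'$ by \eqref{eq:tags}. The comparability graph of $H_\ell$ is connected, so a blue copy of $H_\ell$ would lie in a single family $\cF_\cY$. Thus there is none.

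We conclude that $R(H_\ell,Q_n)>n+k$. The theorem follows from \eqref{eq:k} by letting $\eps$ tend to $0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:general}}\label{sec:proofs}

The upper bound refines the pigeonhole argument of Gr\'osz, Methuku and Tompkins \cite{GMT} and Winter \cite{QnK}, which fixes a few vertices of each chain given by Lemma~\ref{lem:chain}. We handle all layers in one step. The vertices we fix are then nested, so $q$ of them can be chosen in at most $(q+1)^N$ ways rather than $2^{qN}$.

\begin{proposition}\label{prop:upper}
Let $K$ be a non-trivial complete multipartite poset with exactly $\ell$ wide layers. Let $e\in\{0,1,2\}$ be the number of wide layers among its bottom layer and its top layer. Then $\uc(K)\le\log(2\ell+1-e)$.
\end{proposition}

\begin{proof}
Put $q=2\ell-e$ and $t=|K|$. As $K$ is non-trivial, $q\ge1$. Let $K^*$ be obtained by stacking
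\[
C_0,\ A_1,\ C_1,\ \dots,\ A_\ell,\ C_\ell
\]
from bottom to top. Here each $A_j$ is an antichain of size $t$ and each $C_j$ is a chain of size $t$, with two exceptions: $C_0$ is empty if the bottom layer of $K$ is wide, and $C_\ell$ is empty if the top layer of $K$ is wide. Then $K^*$ has a copy of $K$. For $0\le j\le\ell$, let $K_j$ be the part $C_0,A_1,\dots,A_j,C_j$ of $K^*$, so that $K_\ell=K^*$.

Fix $\eps>0$, and let $k=\lceil(1+\eps)\log(q+1)\,n/\log n\rceil$ and $N=n+k$. Suppose that a coloring of $\QQ([N])$ has no blue copy of $K^*$ and no red copy of $Q_n$. Fix a $k$-element set $\cY\subseteq[N]$. The blue vertices form a $\cY$-blocker, so for each of the $k!$ orderings of $\cY$ we can fix a blue chain $Z_0\subset\dots\subset Z_k$ as in Lemma~\ref{lem:chain}. We bound the number of these chains.

The \textit{rank} of a blue vertex $Z$ is the largest $j\le\ell-1$ such that some blue copy of $K_j$ consists of subsets of $Z$. If there is no such $j$, the rank is $-1$. Along each of our chains the rank is non-decreasing, and it is non-negative from index $t-1$ on. For $0\le j\le\ell-1$, the indices of rank $j$ therefore form an interval $I_j$, which may be empty. If $I_j=\{u_j,\dots,v_j\}$, call $i\in I_j$ \textit{inner} when $u_j<i\le v_j-t$. At most $t+\ell(t+1)$ indices are not inner.

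For every $j$ such that $I_j$ has an inner index, we mark
\begin{itemize}
\item the vertex $Z_{u_j}$, unless $j=0$ and $C_0$ is empty, and
\item the vertex $Z_{v_j-t+1}$, unless $j=\ell-1$ and $C_\ell$ is empty.
\end{itemize}
The \textit{signature} of the chain consists of the intervals $I_0,\dots,I_{\ell-1}$ and the marked vertices. The marked vertices form an increasing sequence of at most $q$ sets. Such a sequence is determined by recording, for each element of $[N]$, the first set containing it, if any. So there are at most $(k+2)^{2\ell}(q+1)^N$ signatures.

\medskip
\noindent\textbf{Claim.} Among the chains with a given signature, fewer than $t$ different $\cY$-parts occur at any inner index.

\noindent\textit{Proof of the Claim.} Otherwise, let $i\in I_j$ be an inner index at which $t$ of these chains have pairwise different $\cY$-parts. These parts all have size $i$, so the $t$ vertices form a blue antichain $A$.

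There is a blue copy of $K_j$ strictly below all of $A$. Indeed, either $K_j$ is empty, or $Z_{u_j}$ is a common vertex of the $t$ chains and has rank $j$.

If $j=\ell-1$ and $C_\ell$ is empty, this copy and $A$ form a blue copy of $K^*$, a contradiction. In all other cases $Z_{v_j-t+1}$ is common to the $t$ chains. Take the vertices $Z_{v_j-t+1},\dots,Z_{v_j}$ of any one of them. They lie strictly above all of $A$ and complete a blue copy of $K_{j+1}$ that consists of subsets of $Z_{v_j}$. If $j=\ell-1$, this is a blue copy of $K^*$. If $j<\ell-1$, it contradicts the fact that $Z_{v_j}$ has rank $j$. This proves the Claim.

\medskip
An ordering of $\cY$ is determined by the $\cY$-parts along its chain. For a given signature, there are fewer than $t$ possibilities at each inner index and at most $2^k$ at each other index. Consequently,
\[
k!\le(k+2)^{2\ell}\,(q+1)^{n+k}\,t^{k+1}\,2^{k(t+\ell(t+1))}=(q+1)^n\,2^{O(k)} .
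\]
However, $\log k!=(1+\eps+o(1))\,n\log(q+1)$ and $k=o(n)$, so this inequality fails for large $n$. Hence $R(K,Q_n)\le R(K^*,Q_n)\le n+k$ for large $n$. Since $\eps>0$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The poset $K_{1,\dots,1,t}$ has a copy of $H_1$, so Theorem~\ref{thm:lower} gives $\lc(K_{1,\dots,1,t})\ge1$. Proposition~\ref{prop:upper} with $\ell=e=1$ gives $\uc(K_{1,\dots,1,t})\le1$. Reversing the order settles $K_{t,1,\dots,1}$.

The poset $K_{s,1,\dots,1,t}$ has a copy of $H_2=K_{2,1,2}$, so $\lc(K_{s,1,\dots,1,t})\ge\log3$. Proposition~\ref{prop:upper} with $\ell=e=2$ gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is contained in Proposition~\ref{prop:upper}. If $\ell\le2$, the claimed lower bound is $1$, and it holds because $K$ has a copy of $\cV$ or of $\Lambda$. If $\ell\ge3$, consider the first $2\lceil\ell/2\rceil-1$ wide layers of $K$, and choose two vertices and one vertex from them alternately. The chosen vertices form a copy of $H_{\lceil\ell/2\rceil}$, and Theorem~\ref{thm:lower} applies.
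\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Theorem~\ref{thm:exact} covers $\cV$ and $\Lambda$. Both $\cN$ and $Q_2$ have a copy of $\cV$, which gives their lower bounds. Their upper bounds come from Theorem~\ref{thm:known}(iv) and from Theorem~\ref{thm:general} with $\ell=1$, respectively.

Finally, let $\ell=\lfloor d/2\rfloor$. If $\ell=1$, then $Q_d$ has a copy of $H_1$. If $\ell\ge2$, take the sets $[2j-2]\cup\{2j-1\}$ and $[2j-2]\cup\{2j\}$ for $j\in[\ell]$, together with the sets $[2j]$ for $j\in[\ell-1]$. They form a copy of $H_\ell$ in $\QQ([d])$. In both cases Theorem~\ref{thm:lower} gives the stated bound.
\end{proof}

\section{Concluding remarks}

We have shown that the coefficient of $n/\log n$ in $R(P,Q_n)$ depends on $P$, and we have found its value for the posets in Theorem~\ref{thm:exact} and for $\cN$. We do not address whether $\uc(P)$ is finite for every fixed poset $P$. Corollary~\ref{cor:small} does show that no single constant $C$ can give $R(P,Q_n)\le n+(C+o(1))n/\log n$ for all fixed $P$.

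For the remaining complete multipartite posets our bounds do not meet. The coefficient for $Q_2$ and for $K_{2,2}$ lies between $1$ and $\log3$, and for $\ell\ge3$ we obtain
\[
\log(\ell+1)\le\lc(H_\ell)\le\uc(H_\ell)\le\log(2\ell-1).
\]
Proposition~\ref{prop:upper} uses a blocker only through the chains of Lemma~\ref{lem:chain}, and hence only through homomorphisms that follow one fixed ordering of $\cY$. Theorem~\ref{thm:duality} also allows homomorphisms that follow different orderings in different parts of the blocker. It would be interesting to know whether these can be used to prove $c(Q_2)=1$, or $c(H_\ell)=\log(\ell+1)$ for all $\ell$.

\end{document}
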